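\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pat}{\mathrm{Pat}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lft}{\mathrm{lt}}
\newcommand{\rgt}{\mathrm{rt}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Two}{\mathrm{Two}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\emb}{\trianglelefteq}
\newcommand{\rn}{{\sim}}
\newcommand{\no}{{-}}

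\title{Characterization of the Axiomatizable First-Order\\ Gödel Logics Beyond the Unit Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which classes of complete chains, and hence which classes of linear Kripke frames with constant domains, have an axiomatizable first-order logic, provided that the chains contain no monotone $\omega_1$-sequence or that the domains are countable. The axiomatizable logics are the finite intersections of the members of an explicit infinite list, and all the others are $\Pi^0_2$-hard. Without the proviso the list is incomplete, and the number of logics rises from $\aleph_0$ to $2^{\aleph_0}$.
\end{abstract}

\section{Introduction}

A Gödel logic is the logic of a linearly ordered set of truth values. The finite-valued ones go back to Gödel \cite{Godel}, and Dummett \cite{Dummett} showed that all infinite chains have the same propositional logic. Quantifiers are evaluated by suprema and infima, so a first-order formula can detect how the limit points of a complete chain are arranged. The logic of a linear Kripke frame with constant domain is a special case, the truth values being the upward closed sets of worlds. The basic question about these logics is which of them have a completeness theorem.

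For closed subsets of $[0,1]$ the answer is known. The full interval was axiomatized by Horn \cite{Horn} and by Takeuti and Titani \cite{TT}. Baaz, Preining and Zach classified first the axiomatizable prenex fragments \cite{BPZ03} and then the axiomatizable logics \cite{BPZ07}; exactly two of the latter are infinite-valued. Beckmann and Preining transferred this to countable Kripke frames \cite{BP07}, and Beckmann, Goldstern and Preining proved that closed subsets of $[0,1]$ give only countably many logics \cite{BGP}. These results rest on the Cantor--Bendixson theorem, which makes every closed set either countable or large enough to contain a Cantor set. The dichotomy fails already for the Kripke frame $\R$: its chain of truth values is not scattered, but has no point which is a limit from both sides. For uncountable frames there are results on particular cases, notably Takano's axiomatization of the frame $\R$ \cite{TakanoR}, the study of ordinals by Minari, Takano and Ono \cite{MTO}, and the non-axiomatizability theorem for frames with a scattered end piece \cite{BP17}. We know of no classification, even for subsets of $\R$.

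We give one here (Theorem~\ref{main}). It covers every class of chains or frames without monotone $\omega_1$-sequences, and every class whatsoever if domains are countable. The logic of such a class is axiomatizable iff its entailment relation is compact, iff it is a finite intersection of logics $\G_w$, where $w$ runs through a set of finite codes. There are infinitely many infinite-valued $\G_w$. Each is the logic of a set of reals viewed as a frame, each has a uniformly defined Hilbert calculus, and inclusion between them is decidable. The restriction cannot be dropped. Under it there are countably many logics, whereas arbitrary linear frames have continuum many (Theorems~\ref{countable} and~\ref{continuum}), and there is an axiomatizable logic of chains outside the list (Proposition~\ref{shelah}).

In place of the Cantor--Bendixson analysis we describe nested limit points by finite trees, which are well-quasi-ordered by Kruskal's theorem \cite{Kruskal}. Axiomatizability turns out to mean that these finite descriptions decide which countable orders embed continuously. The negative half adapts the method of Lindström's second theorem \cite{Lindstrom}.

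\section{Syntax and semantics}

We use a countable first-order language without equality. It has infinitely many predicate symbols of each arity, function symbols, and the logical symbols $\bot,\land,\lor,\to,\forall,\exists$.

\begin{defn}
Let $C$ be a linear order with least element $0$ and greatest element $1\ne0$. An \emph{interpretation} $\I$ in $C$ has a nonempty domain, interprets function symbols classically, and interprets predicate symbols by $C$-valued functions. We put $\I(\bot)=0$ and evaluate $\land,\lor,\forall,\exists$ by $\min,\max,\inf,\sup$. The value of $A\to B$ is $1$ if $\I(A)\le\I(B)$, and $\I(B)$ otherwise. $\I$ is \emph{safe} if all the required infima and suprema exist, and \emph{countable} if its domain is. A \emph{Gödel chain} is a complete such $C$.
\end{defn}

\begin{defn}
Let $\K$ be a nonempty class of Gödel chains. $\G_\K$ is the set of sentences with value $1$ under all interpretations in members of $\K$, and $\G^\omega_\K$ is defined likewise with countable interpretations. We write $\Gamma\models_\K A$ if every countable interpretation in a member of $\K$ which gives the value $1$ to the sentences in $\Gamma$ also gives it to $A$. This relation is \emph{compact} if $\Gamma$ can always be replaced by a finite subset. A logic is \emph{axiomatizable} if it is r.e.
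\end{defn}

If $F$ is a nonempty linear order, its upward closed subsets form a Gödel chain $\Up(F)$ under inclusion, and $\G_{\Up(F)}$ is the logic of the Kripke frame $F$ with constant domains. A linear order is \emph{short} if it has no strictly increasing or decreasing $\omega_1$-sequence. Every subset of $\R$ is short, and $\Up(F)$ is short if $F$ is. In a short chain each supremum or infimum is that of a countable subfamily. The usual Skolem hull argument therefore gives $\G_\K=\G^\omega_\K$ when all members of $\K$ are short.

Let $\HH$ be intuitionistic predicate logic with the axioms $(A\to B)\lor(B\to A)$ and $\forall x(A(x)\lor B)\to\forall x\,A(x)\lor B$, where $x$ is not free in $B$. It is sound for safe interpretations. It is also strongly complete: if a sentence $A$ is not derivable from a set $\Gamma$ of sentences, some countable interpretation in $[0,1]$ gives $1$ to all of $\Gamma$ but not to $A$ \cite{TakanoS,BPZ07}.

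We compare truth values by treating a formula $R$ as falsum. Put
\[
\rn A\equiv A\to R,\qquad [A\le B]\equiv(A\land R\to B)\lor R,\qquad [A<B]\equiv\rn[B\le A],
\]
and $[A=B]\equiv[A\le B]\land[B\le A]$. Suppose that $\I(R)=c<1$, and write $|A|=\min(\I(A),c)$. All these formulas take values in $\{c,1\}$. On this set $\rn$, the binary connectives and the quantifiers behave classically, with $c$ as falsity. The formula $[A\le B]$ has value $1$ iff $|A|\le|B|$, and similarly for $<$ and $=$. Also $|\exists x\,A(x)|=\sup_d|A(d)|$ and $|\forall x\,A(x)|=\inf_d|A(d)|$. So if $B$ is built from such formulas, an interpretation refutes $B\to R$ iff $\I(R)<1$ and $\I(B)=1$.

\section{Relationships between Gödel logics}

A point of a linear order is a \emph{left limit} if it has predecessors but no immediate predecessor. \emph{Right limits} are defined dually, and a \emph{two-sided limit} is both.

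\begin{defn}
A \emph{marked order} is a nonempty linear order with a set $\lambda$ of left limits and a set $\rho$ of right limits. It is \emph{rooted} if it has a least element $0$. An \emph{embedding} $f\colon M\to N$ is a strictly increasing map which preserves $\lambda$ and $\rho$, and satisfies $f(x)=\sup_{y<x}f(y)$ for $x\in\lambda$ and $f(x)=\inf_{y>x}f(y)$ for $x\in\rho$. For rooted $M$ and $N$, we write $M\emb N$ if there is an embedding with $f(0)=0$.
\end{defn}

The relation $\emb$ is transitive. In a complete chain we always let $\lambda$ consist of the suprema of strictly increasing $\omega$-sequences, and $\rho$ of the infima of strictly decreasing ones. If the chain is short, all limits are marked. For a Gödel chain $V$, let $V^-$ be the rooted marked order $V\setminus\{1\}$.

A cut of a linear order into two nonempty segments is \emph{clean} if it is a jump or a gap. That is, the lower segment has a maximum iff the upper one has a minimum. Any two points of a countable order are separated by a clean cut, since a nontrivial dense complete interval is uncountable. A clean cut splits a marked order into two marked orders.

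Let $\I$ be safe and countable, and let $\Delta$ be a set of formulas which contains $\bot$ and is closed under subformulas. Let $M(\I,\Delta)$ be the set of values $<1$ taken by the formulas of $\Delta$ at elements of the domain. Put such a value in $\lambda$ if it arises from an existential formula of $\Delta$ as a supremum which is not attained, and in $\rho$ if it arises from a universal one as an infimum which is not attained. This gives a countable rooted marked order. If $\I$ is an interpretation in a Gödel chain $V$, the inclusion map shows $M(\I,\Delta)\emb V^-$. The following converse combines the embedding and cut-off lemmas of \cite{BPZ07}.

\begin{lem}\label{transfer}
Suppose that $M(\I,\Delta)\emb V^-$ and that $A\in\Delta$ is a sentence with $\I(A)<1$. Then there is a countable interpretation $\J$ in $V$ such that $\J(A)<1$, and $\J(B)=1$ for each sentence $B\in\Delta$ with $\I(B)=1$.
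\end{lem}

\begin{proof}
Let $f$ embed $M=M(\I,\Delta)$. Take a clean cut of $M\cup\{1\}$ between $\I(A)$ and $1$, with lower segment $M_0$. Let $h$ agree with $f$ on $M_0$ and be $1$ elsewhere, and obtain $\J$ by applying $h$ to the values of atoms. It suffices to show that $\J=h\circ\I$ on instances of $\Delta$. On $M\cup\{1\}$, the map $h$ commutes with the connectives and with attained suprema and infima.

Let $v$ be an unattained supremum. If $v\in M_0$, then $v\in\lambda$ and the family is cofinal below $v$, so $h$ preserves the supremum. If $v\notin M_0$, some member of the family lies outside $M_0$, because the cut is clean. Then both sides are $1$. Now let $v$ be an unattained infimum. If $v\in M_0$, then $v\in\rho$, the family is coinitial above $v$, and it meets $M_0$ because the cut is clean. So $h$ preserves the infimum. If $v\notin M_0$, both sides are $1$.
\end{proof}

We next translate classical statements about marked orders into Gödel logic. Fix a finite signature of relation symbols and constants which includes $O,<,\lambda,\rho$. Call a structure $\A$ \emph{ordered} if $<,\lambda,\rho$ are relations on $O$ which make it a rooted marked order $O^\A$. Take a new propositional letter $R$ and new predicates $P,L,U$. Obtain $\varphi^\sim$ from a classical formula $\varphi$ by treating equality as a new predicate, prefixing each atom with $\rn\rn$, and replacing $\neg$ by $\rn$. Let $\Link$ be the conjunction of the translated equality axioms, the translated sentence ``the structure is ordered'', and the universal closures of the following formulas, in which the classical atoms are also prefixed with $\rn\rn$:
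\begin{gather*}
O(x)\land O(y)\to(x<y\leftrightarrow[P(x)<P(y)]),\qquad
O(x)\land\rn\exists y(y<x)\to[P(x)\le\bot],\\
\lambda(x)\to[P(x)\le\exists y\,L(x,y)]\land\forall y\exists z(z<x\land[L(x,y)\le P(z)]),\\
\rho(x)\to[\forall y\,U(x,y)\le P(x)]\land\forall y\exists z(x<z\land[P(z)\le U(x,y)]).
\end{gather*}
Put $\varphi^g\equiv\Link\land\varphi^\sim\to R$. Say that $\I$ \emph{represents} $\A$ if $\I(R)<1$, $\I(\Link)=1$, and for all sentences $\varphi$ we have $\I(\varphi^\sim)=1$ iff $\A\models\varphi$.

\begin{lem}\label{translate}
Let $V$ be a Gödel chain.

(a) A countable interpretation in $V$ with $\I(R)<1$ and $\I(\Link)=1$ represents a countable ordered structure $\A$ with $O^\A\emb V^-$.

(b) If $c<1$ in $V$, every ordered structure $\A$ with $O^\A=[0,c]$ is represented by a countable interpretation in $V$.
\end{lem}

\begin{proof}
(a) Let an atom hold if its translation has value $1$, and factor by equality. The first two displayed formulas show that $x\mapsto|P(x)|$ is well defined and strictly increasing on $O$, and preserves $0$. For $x\in\lambda$ the third gives
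\[
|P(x)|\le\sup_y|L(x,y)|\le\sup_{z<x}|P(z)|\le|P(x)|.
\]
So $|P(x)|$ is the unattained supremum of a countable set, as required. The case of $\rho$ is dual.

(b) Pass to a countable elementary substructure which contains, for each of its marked points, the terms of sequences witnessing the marks. Interpret its relations with values $0$ and $1$, and let $\I(R)=c$. Let $P(x)$ have the value $x$ on $O$ and $0$ elsewhere. Let $L(x,y)$ be $y$ if $y<x$ and $0$ otherwise, and let $U(x,y)$ be $y$ if $x<y$ and $c$ otherwise.
\end{proof}

We can now count logics. Recall that a quasi-order is a \emph{well-quasi-order} (wqo) if each of its subsets $S$ has a finite \emph{basis}, i.e., a finite subset such that every member of $S$ lies above one of its members. A \emph{downset} is a downward closed set. In a wqo it is determined by a finite basis of its complement. The next proof extends the counting method of \cite{BGP}.

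\begin{thm}\label{countable}
There are only countably many logics $\G^\omega_\K$. In particular, classes of short chains or frames have only countably many logics.
\end{thm}

\begin{proof}
Countable linear orders colored with a fixed finite set of colors are wqo under continuous, strictly increasing, color-preserving maps \cite[Theorem~3.5]{vEMS}. Using colors for $\lambda$, $\rho$ and $0$, we see that countable rooted marked orders are wqo under $\emb$.

For a sentence $A$, let $\Delta$ consist of $\bot$ and the subformulas of $A$. Choose a finite basis $Q_A$ for the orders $M(\I,\Delta)$ with $\I(A)<1$. By Lemma~\ref{transfer}, $A\notin\G^\omega_\K$ iff $M\emb V^-$ for some $M\in Q_A$ and $V\in\K$. So $\G^\omega_\K$ is determined by a downset of the countable wqo $\bigcup_AQ_A$, and there are only countably many of those.
\end{proof}

\begin{thm}\label{continuum}
There are $2^{\aleph_0}$ logics $\G_{\Up(F)}$, even for scattered linear frames $F$ of cardinality at most $\aleph_\omega$.
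\end{thm}

\begin{proof}
Give a Gödel chain $V$ a directed graph on the regular cardinals. For each two-sided limit $v$ it has an edge from the cofinality of $[0,v)$ to the coinitiality of $(v,1]$. For unary $L$ and $U$, put
\[
\Two(L,U)\equiv\forall x([L(x)<\exists y\,L(y)]\land[\forall y\,U(y)<U(x)])\land[\exists y\,L(y)=\forall y\,U(y)].
\]
For $n\ge1$, with indices modulo $n$, let $\Cyc_n$ be
\[
\bigwedge_{i<n}\Bigl(\Two(L_i,U_i)\land\forall x\forall y\bigl([U_i(x)<U_i(y)]\leftrightarrow[L_{i+1}(y)<L_{i+1}(x)]\bigr)\Bigr)\to R.
\]
We claim that $\Cyc_n\notin\G_V$ iff the graph of $V$ has a closed walk of length $n$.

In a refutation, $v_i=|\exists y\,L_i(y)|$ is a two-sided limit. The map $|U_i(x)|\mapsto|L_{i+1}(x)|$ is an order-reversing bijection from a coinitial subset of $(v_i,1]$ onto a cofinal subset of $[0,v_{i+1})$. This gives the walk. Conversely, suppose that $v_0,\dots,v_{n-1}$ give a closed walk. Choose $\I(R)=c<1$ above all of them. For each $i$ take a strictly decreasing sequence below $c$ with infimum $v_i$, and a strictly increasing one of the same length with supremum $v_{i+1}$. Map a large enough domain onto their index set, and let $U_i(x)$ and $L_{i+1}(x)$ be the two terms indexed by $x$. This refutes $\Cyc_n$.

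Let $S$ be a nonempty set of primes. On the vertex set $\{\aleph_i:i<\omega\}$ form disjoint directed cycles, one of length $p$ for each $p\in S$. List their edges in order type at most $\omega$. Let $E$ be the sum of the orders $\omega_i+\omega_j^*$ over the edges $(\aleph_i,\aleph_j)$, and let $F_S$ be the reverse of $E$. Then $\Up(F_S)$ is the chain of initial segments of $E$. Its two-sided limits are the gaps of $E$, which are just the cuts in the middle of the summands. So its graph consists of the chosen cycles. For $p$ prime, $\Cyc_p$ therefore fails in $F_S$ iff $p\in S$.
\end{proof}

\section{Order theoretical preliminaries}

We begin with finite descriptions of limit points.

\begin{defn}
A \emph{type} is a pair $t=(\alpha,\beta)$ of finite sets of previously constructed types. The simplest is $\bullet=(\emptyset,\emptyset)$. A point $x$ of a marked order \emph{has type} $t$, or is a \emph{$t$-point}, if
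\begin{itemize}
\item for each $s\in\alpha$, $x\in\lambda$ and the $s$-points are cofinal below $x$, and
\item for each $s\in\beta$, $x\in\rho$ and the $s$-points are coinitial above $x$.
\end{itemize}
We call $t$ \emph{two-sided} if $\alpha$ and $\beta$ are both nonempty, and \emph{one-sided} otherwise. A word $t_1\dots t_k$ is \emph{realized} by points $x_1<\dots<x_k$ of these types. A \emph{pattern} is a nonempty word $t_0\dots t_k$. A rooted marked order realizes it if it is realized by points $0=x_0<\dots<x_k$.
\end{defn}

Let $\Pat(M)$ be the set of patterns realized in $M$, and put $\Pat(\K)=\bigcup_{V\in\K}\Pat(V^-)$. Let $W(a,b)$ be the set of words realized in the open interval $(a,b)$, where $b=\infty$ is allowed. Let $\tp(x)$ be the set of types of $x$, and put
\[
\lft(x)=\{s:(\{s\},\emptyset)\in\tp(x)\},\qquad \rgt(x)=\{s:(\emptyset,\{s\})\in\tp(x)\}.
\]
For sets $X,Y$ of types, let $[X,Y]$ be the set of types $(\alpha,\beta)$ with $\alpha\subseteq X$ and $\beta\subseteq Y$. Then $\tp(x)=[\lft(x),\rgt(x)]$. Note that $x\in\lambda$ iff $\bullet\in\lft(x)$, and dually.

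Having a given type is a first-order property. It depends only on a neighborhood of the point, and it is preserved by embeddings. So $M\emb N$ implies $\Pat(M)\subseteq\Pat(N)$. Also, a pattern realized in $V^-$ is realized in $[0,c]$ for some $c<1$: take $c$ above the last point used, or equal to it if that point is the maximum of $V^-$.

Define $\sqsubseteq$ and $\preceq$ by simultaneous recursion. Put $(\alpha,\beta)\sqsubseteq(\gamma,\delta)$ if each member of $\alpha$ is $\preceq$ some member of $\gamma$, and each member of $\beta$ is $\preceq$ some member of $\delta$. Put $s\preceq(\gamma,\delta)$ if $s\sqsubseteq(\gamma,\delta)$ or $s\preceq t$ for some $t\in\gamma\cup\delta$. Words are ordered by Higman's ordering: $u\le v$ if $u$ is letterwise $\preceq$ a subsequence of $v$. Patterns are ordered by $su\le tv$ iff $s\sqsubseteq t$ and $u\le v$ as words. All four relations are decidable quasi-orders. An \emph{ideal} is a nonempty directed downset.

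\begin{lem}\label{down}
The sets $\lft(x)$ and $\rgt(x)$ are $\preceq$-downsets, $\tp(x)$ is a $\sqsubseteq$-ideal, and $W(a,b)$ and $\Pat(M)$ are ideals of words and of patterns, respectively.
\end{lem}

\begin{proof}
A simultaneous induction shows two things. If $s\sqsubseteq t$, every $t$-point is an $s$-point. If $s\preceq t$, every neighborhood of a $t$-point contains an $s$-point. Since finitely many points have disjoint convex neighborhoods, all the sets are downsets. A point has the types $(\alpha,\beta)$ and $(\gamma,\delta)$ iff it has their \emph{join} $(\alpha\cup\gamma,\beta\cup\delta)$. For directedness, take the union of two realizing tuples and join the letters at common points.
\end{proof}

\begin{prop}\label{wqo}
All four quasi-orders are wqos.
\end{prop}

\begin{proof}
This is a form of Kruskal's theorem, and we follow Nash-Williams \cite{NW}. If $\preceq$ is not a wqo, take an infinite sequence $(t_n)$ with $t_i\not\preceq t_j$ for $i<j$, choosing each term successively of least possible size. By minimality, the immediate subterms of the $t_n$ are wqo under $\preceq$. Higman's lemma \cite{Higman} then gives $i<j$ with $t_i\sqsubseteq t_j$, a contradiction. The other three cases follow from Higman's lemma and the closure of wqos under finite products.
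\end{proof}

Hence in each of these orders every downset is decidable, the downsets are well-founded under inclusion, and every downset is the union of its finitely many maximal ideals. We also use that an ideal covered by finitely many downsets is contained in one of them.

\begin{lem}\label{stable}
If $x\in\lambda$, there is $a<x$ such that all types of points in $[a,x)$ belong to $\lft(x)$. The dual statement holds for $\rho$.
\end{lem}

\begin{proof}
Take a finite basis of the complement of $\lft(x)$. Some interval $(b,x)$ realizes none of its members. Being open, it realizes no type outside $\lft(x)$. Take $a\in(b,x)$.
\end{proof}

A structure is \emph{recursively saturated} if it realizes every decidable, finitely satisfiable set of formulas in one variable with finitely many parameters. Every consistent theory in a finite signature has a countable recursively saturated model \cite{BS}.

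\begin{thm}\label{embed}
Let $M$ and $N$ be countable rooted marked orders, with $N$ recursively saturated. If $\Pat(M)\subseteq\Pat(N)$, then $M\emb N$.
\end{thm}

\begin{proof}
Call a finite, strictly increasing partial map $f$ with $f(0)=0$ \emph{good} if $\tp(x)\subseteq\tp(fx)$ on its domain, and $W(a,b)\subseteq W(fa,fb)$ for consecutive $a<b$ in $\operatorname{dom}f\cup\{\infty\}$. Here $f\infty=\infty$. The map $\{0\mapsto0\}$ is good. We show that a good $f$ has good extensions of two sorts.

(1) Any $x\in M$ can be added to the domain. Let $a<x<b$ with $a,b$ consecutive. We need $y\in(fa,fb)$ with
\[
W(a,x)\subseteq W(fa,y),\qquad\tp(x)\subseteq\tp(y),\qquad W(x,b)\subseteq W(y,fb).
\]
These conditions form a decidable set of formulas in $y$. By directedness, finitely many of them follow from those for a single $u\in W(a,x)$, $t\in\tp(x)$ and $v\in W(x,b)$. They are satisfiable because $utv\in W(a,b)\subseteq W(fa,fb)$. So $y$ exists.

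(2) If $x\in\lambda\cap\operatorname{dom}f$ and $z<fx$, a point of $(z,fx)$ can be added to the range. Let $a$ be the predecessor of $x$ in $\operatorname{dom}f$. Choose $x'\in(a,x)$ such that all types realized in $[x',x)$ belong to $\lft(x)$, and hence to $\lft(fx)$. Step (1) gives a possible image $y_1$ of $x'$. The set $\tp(x')$ is decidable and directed, and each of its members is realized cofinally below $fx$. So there is $y$ with $\max(y_1,z)<y<fx$ and $\tp(x')\subseteq\tp(y)$. We have $W(a,x')\subseteq W(fa,y_1)\subseteq W(fa,y)$. Every word over $\lft(fx)$ is realized in $(y,fx)$, so $W(x',x)\subseteq W(y,fx)$. Thus $f\cup\{x'\mapsto y\}$ is good. The dual statement holds for $\rho$.

There are countably many tasks of the sorts (1) and (2). The union of a chain of good maps which performs them all is the required embedding.
\end{proof}

The following property will be our criterion for axiomatizability.

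\begin{defn}
$\K$ is \emph{replete} if for every countable rooted marked order $M$ with $\Pat(M)\subseteq\Pat(\K)$ there is $V\in\K$ with $M\emb V^-$.
\end{defn}

The rest of this section determines the sets $\Pat(\K)$ for replete $\K$. First we reduce the patterns of a chain to finitely many of its points. Points $0=x_0<\dots<x_k$ form a \emph{skeleton} of $Z$ if $Z$ is partitioned into convex sets $C_i\ni x_i$ with the following property: the types of the points of $C_i$ below $x_i$ belong to $\lft(x_i)$, and the types of those above $x_i$ belong to $\rgt(x_i)$.

\begin{lem}\label{skeleton}
(a) Every short complete chain $Z$ has a skeleton.

(b) If $x_0,\dots,x_k$ is a skeleton of $Z$, then $\Pat(Z)\subseteq\Pat(N)$ iff $N$ realizes all patterns $t_0\dots t_k$ with $t_i\in\tp(x_i)$.
\end{lem}

\begin{proof}
(a) By Lemma~\ref{stable}, each $x$ has a convex neighborhood with the property required of $C_i$. Call $y$ \emph{reached} if $[0,y]$ has a partition as required, and let $z$ be the supremum of the reached points. If $z$ is a left limit, we can append a set $(y,z]$ with chosen point $z$, for a reached $y<z$ close to $z$ (unless $z$ is reached already). So $z$ is reached. If $z$ has an immediate successor, we can append it as a singleton. If $z$ is a right limit, we can make $z$ a chosen point, if necessary by removing it from the last set, and extend its set to the right. Hence $z=\max Z$.

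(b) Only the direction from right to left needs proof. Consider a realization of a pattern $p$ in $Z$. Let $\alpha_i$ and $\beta_i$ collect the letters placed in $C_i$ below and above $x_i$. Let $t_i$ be the join of $(\alpha_i,\beta_i)$ with the letter placed at $x_i$, if there is one. Then $t_i\in\tp(x_i)$. From a realization of $t_0\dots t_k$ in $N$ we get one of $p$ by choosing points in disjoint neighborhoods of the given ones.
\end{proof}

Now we construct the chains on our list.

\begin{defn}\label{kinds}
A \emph{kind} is a finite, possibly empty list $\kappa=\langle(\mu_1,\nu_1),\dots,(\mu_m,\nu_m)\rangle$, where each $\mu_i$ and $\nu_i$ is a previously constructed kind or the symbol $*$. The symbol $*$ stands for $\kappa$ itself.

To \emph{subdivide} a closed real interval of kind $\kappa$, cut it into $2m+2$ closed intervals of equal length and give them, from left to right, the kinds
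\[
\kappa,\ \mu_1,\nu_1,\ \dots,\ \mu_m,\nu_m,\ \kappa .
\]
Declare the common endpoint of the intervals for $\mu_i$ and $\nu_i$ to be a \emph{hole of sort} $(\mu_i,\nu_i)$. Start with $[0,1]$ of kind $\kappa$ and subdivide all intervals repeatedly. The chain $B_\kappa$ is obtained from $[0,1]$ by replacing each point of $(0,1)$ which is not a hole by two adjacent points. Let $T(\kappa)$ be the set of types realized in $B_\kappa$.
\end{defn}

The chain $B_\kappa$ is short and complete, and its two-sided limits are its holes. Each interval of kind $\mu$ in the construction gives a closed interval of $B_\kappa$ isomorphic to $B_\mu$, which we call a \emph{$\mu$-block}. Inside a $\mu$-block there are sequences of disjoint $\mu$-blocks converging to either endpoint. Consequently:
\begin{itemize}
\item[(B1)] $\lft(\max B_\kappa)=\rgt(\min B_\kappa)=T(\kappa)$. A one-sided type $(\alpha,\beta)$ belongs to $T(\kappa)$ iff $\alpha\cup\beta\subseteq T(\kappa)$.
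\item[(B2)] A hole $y$ of sort $(\mu,\nu)$ has $\tp(y)=[T(\mu),T(\nu)]$.
\item[(B3)] Let $X,Y$ be nonempty $\preceq$-downsets. Then $[X,Y]\subseteq T(\kappa)$ iff $B_\kappa$ has a hole of some sort $(\mu,\nu)$ with $X\subseteq T(\mu)$ and $Y\subseteq T(\nu)$.
\end{itemize}
For (B3), note that the two-sided types are cofinal in the ideal $[X,Y]$, that only holes realize them, and that only finitely many sorts occur in $B_\kappa$.

\begin{defn}
Let $\no$ be a new symbol, let $B_\no$ be a single point, and put $T(\no)=\emptyset$. A \emph{code} is a word $w=(\mu_0,\nu_0)\dots(\mu_k,\nu_k)$, where each entry is a kind or $\no$, and $\mu_0=\no$. Let $C_i$ be the chain obtained by identifying the maximum of $B_{\mu_i}$ with the minimum of $B_{\nu_i}$, and call this point $z_i$. Put
\[
V_w=C_0+\dots+C_k+1,\qquad\G_w=\G_{V_w},\qquad\Pat(w)=\Pat(V_w^-).
\]
\end{defn}

The $z_i$ form a skeleton of $V_w^-$, and $\tp(z_i)=[T(\mu_i),T(\nu_i)]$. The chain $V_w$ is short and complete, and any two of its points are separated by a jump. It is therefore isomorphic to the chain of initial segments of its set of jumps. That set embeds in $\R$. So $V_w\cong\Up(F_w)$ for some $F_w\subseteq\R$.

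\begin{lem}\label{block}
A countable marked order which realizes only types in $T(\kappa)$ embeds in $B_\kappa$.
\end{lem}

\begin{proof}
Enumerate the order. We recursively split it into convex marked orders $S$. Each $S$ is assigned to a block, of some kind $\kappa'$ such that $T(\kappa')$ contains all types realized in $S$. Initially the whole order is assigned to $B_\kappa$.

Given $S$, let $x$ be its first point in the enumeration, and choose disjoint $\kappa'$-blocks $J^-<J<J^+$ inside the block of $S$. There is $y\in J$ with the following properties. If $x\in\lambda$, then $y$ is the maximum of a $\mu$-block in $J$ with $\lft(x)\subseteq T(\mu)$. If $x\in\rho$, then $y$ is the minimum of a $\nu$-block in $J$ with $\rgt(x)\subseteq T(\nu)$. Indeed, if $x$ has both marks we use (B3), and otherwise an endpoint of $J$. Send $x$ to $y$.

If $x\notin\lambda$, assign the part of $S$ below $x$, if nonempty, to $J^-$. If $x\in\lambda$, use Lemma~\ref{stable} and clean cuts to split this part into nonempty pieces $S^-<S_0<S_1<\cdots$, where each $S_n$ realizes only types in $\lft(x)$. Assign $S^-$ to $J^-$, and assign the $S_n$ to disjoint $\mu$-blocks in $J$ which increase to $y$. Treat the part above $x$ dually.

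Every point receives an image after finitely many steps, and the resulting map is strictly increasing. The choice of blocks makes it preserve the marks and the marked limits.
\end{proof}

\begin{prop}\label{Vw}
Every $V_w$ is replete.
\end{prop}

\begin{proof}
Expand $V_w^-$ by constants for the $z_i$ and predicates for the $C_i$. Let $N$ be a countable recursively saturated model of its theory. Then $\Pat(N)=\Pat(w)$, so by Theorem~\ref{embed} it suffices to show $N\emb V_w^-$.

In $N$, the sets $C_i$ are separated by jumps and each $z_i$ has the same marks as in $V_w^-$. Send $z_i$ to $z_i$. The part of $C_i^N$ below $z_i$ is empty if $\mu_i=\no$. Otherwise it has no maximum and realizes only types in $T(\mu_i)$. Split it by clean cuts into an $\omega$-sequence of marked orders. By Lemma~\ref{block} these embed in disjoint $\mu_i$-blocks increasing to $z_i$. The part above $z_i$ is treated dually.
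\end{proof}

To see that these examples are exhaustive, we use the fact that in a complete chain an infinite monotone sequence creates a new limit point. Define $t^+$ recursively by $(\alpha,\beta)^+=(\alpha^+,\beta^+)$, where $\emptyset^+=\emptyset$ and, for $\alpha\ne\emptyset$,
\[
\alpha^+=\alpha'\cup\{(\alpha',\emptyset),(\emptyset,\alpha')\},\qquad\alpha'=\{s^+:s\in\alpha\}.
\]
By induction, $t\sqsubseteq t^+$. For a $\preceq$-downset $X$, let $X^\sharp$ be the downset generated by the sets $\alpha^+$ with $\alpha\subseteq X$ finite. Then $X\subseteq X^\sharp$. If $\alpha\subseteq\gamma$, each member of $\alpha^+$ is $\sqsubseteq$ a member of $\gamma^+$. It follows that
\begin{equation}\label{sharp}
\text{every member of $[X^\sharp,Y^\sharp]$ is $\sqsubseteq t^+$ for some $t\in[X,Y]$.}
\end{equation}
Call $X$ \emph{full} if $X=X^\sharp\ne\emptyset$. The set $\overline X=X\cup X^\sharp\cup X^{\sharp\sharp}\cup\cdots$ is empty or full. A full set $X$ is closed under $t\mapsto t^+$, and contains $(\alpha,\emptyset)$ and $(\emptyset,\alpha)$ for every finite $\alpha\subseteq X$.

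\begin{lem}\label{full}
Every full set $T$ is $T(\kappa)$ for some kind $\kappa$.
\end{lem}

\begin{proof}
We use induction on $T$ under inclusion. The $\sqsubseteq$-ideals are exactly the sets $[X,Y]$ where $X$ and $Y$ are $\preceq$-downsets. So $T$ is the union of finitely many maximal such sets. Let $[X_i,Y_i]$, $1\le i\le m$, be those with both sides nonempty. They cover the two-sided types in $T$. By \eqref{sharp}, $[X_i^\sharp,Y_i^\sharp]\subseteq T$, so $X_i$ and $Y_i$ are full by maximality. They are also subsets of $T$. If $X_i=T$, put $\mu_i=*$. Otherwise the induction hypothesis gives a kind $\mu_i$ with $T(\mu_i)=X_i$. Define $\nu_i$ from $Y_i$ in the same way, and let $\kappa$ list the pairs $(\mu_i,\nu_i)$.

We show by induction on $t=(\alpha,\beta)$ that $t\in T$ iff $t\in T(\kappa)$. Either condition implies, by induction, that $\alpha\cup\beta\subseteq T\cap T(\kappa)$. If $t$ is one-sided, both conditions then hold. So let $t$ be two-sided. By induction, $t\in[X_i,Y_i]$ iff $t\in[T(\mu_i),T(\nu_i)]$, with $*$ read as $\kappa$. Hence $t\in T$ implies $t\in T(\kappa)$ by (B2).

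Conversely, let $t$ be realized at a hole of $B_\kappa$. If the hole arose in subdividing a $\kappa$-block, it has some sort $(\mu_i,\nu_i)$, and $t\in[X_i,Y_i]\subseteq T$. Otherwise it is interior to a block of some kind $\mu_i\ne\kappa$ or $\nu_i\ne\kappa$. Then $t\in X_i\subseteq T$ or $t\in Y_i\subseteq T$.
\end{proof}

\begin{lem}\label{plus}
An embedding $f$ of a recursively saturated marked order $N$ in a complete chain sends $t$-points to $t^+$-points.
\end{lem}

\begin{proof}
We use induction on $t=(\alpha,\beta)$. By symmetry it suffices to show $\alpha^+\subseteq\lft(fx)$ for a $t$-point $x$, where $\alpha\ne\emptyset$. Let the word $u$ list $\alpha$, and call an open interval \emph{large} if it realizes $u^n$ for all $n$. By recursive saturation, every large interval can be split at some point into two large ones.

Let $a<x$. Since $(a,x)$ is large, so is $(a,b)$ for some $b<x$. Splitting repeatedly, we find in $(a,b)$ an increasing and a decreasing $\omega$-sequence of disjoint large intervals. By induction, the image of each of them contains an $s^+$-point for every $s\in\alpha$. The supremum of the images of the first sequence has type $(\alpha',\emptyset)$, and the infimum for the second has type $(\emptyset,\alpha')$. Thus all of $\alpha^+$ is realized in $[fa,fb]$. As $a$ was arbitrary and $fx=\sup_{a<x}fa$, we are done.
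\end{proof}

\begin{thm}\label{catalog}
If $\K$ is replete, every maximal ideal $D$ of $\Pat(\K)$ is $\Pat(w)$ for some code $w$.
\end{thm}

\begin{proof}
Let $\Omega$ be a finite basis of the complement of $\Pat(\K)$. Consider the theory of rooted marked orders which realize all of $D$ and omit all of $\Omega$. It is finitely satisfiable because $D$ is directed. Let $N$ be a countable recursively saturated model. Then $\Pat(N)$ is an ideal between $D$ and $\Pat(\K)$, so $\Pat(N)=D$.

If $N$ has no maximum, adding an unmarked one does not change its patterns. So repleteness gives $V\in\K$ and an embedding $f$, witnessing $N\emb V^-$, whose range is bounded by some $c<1$. Let $Z$ be the topological closure of the range in $V$. It is a complete chain with a countable topologically dense subset, and hence short. We have $N\emb Z\emb V^-$, so $\Pat(Z)=D$ by maximality. By Lemma~\ref{plus}, $t_0\dots t_k\in D$ implies $t_0^+\dots t_k^+\in D$.

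Take a skeleton $x_0,\dots,x_k$ of $Z$. By Lemma~\ref{full} there is a code $w$ with $T(\mu_i)=\overline{\lft(x_i)}$ and $T(\nu_i)=\overline{\rgt(x_i)}$. Since $\tp(x_i)\subseteq\tp(z_i)$, Lemma~\ref{skeleton} gives $D\subseteq\Pat(w)$. Conversely, $D$ contains every $t_0\dots t_k$ with $t_i\in[\lft(x_i),\rgt(x_i)]$. By \eqref{sharp}, this remains true when $\sharp$ is applied any finite number of times to all the sets $\lft(x_i)$ and $\rgt(x_i)$. So $D$ contains every $t_0\dots t_k$ with $t_i\in\tp(z_i)$, and Lemma~\ref{skeleton} gives $\Pat(w)\subseteq D$.
\end{proof}

\section{Axiomatizability results}

We first write down axioms which forbid a pattern. Let $\Delta$ be a finite set of formulas which contains $\bot$ and is closed under subformulas, and let $R$ be any formula. We translate the first-order language of marked orders as follows, always renaming variables apart. A variable $v$ is represented by a formula $A_v$ of $\Delta$ with fresh free variables $\bar x$. The quantifier $\exists v$ becomes $\bigvee_{A_v\in\Delta}\exists\bar x$, and $\forall v$ becomes $\bigwedge_{A_v\in\Delta}\forall\bar x$. Negation becomes $\rn$, the atoms $u<v$ and $u=v$ become $[A_u<A_v]$ and $[A_u=A_v]$, and
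\begin{align*}
\lambda(v)&\quad\text{becomes}\quad\bigvee_{\exists yB\in\Delta}\exists\bar z\,\bigl([A_v=\exists y\,B(\bar z,y)]\land\forall y[B(\bar z,y)<A_v]\bigr),\\
\rho(v)&\quad\text{becomes}\quad\bigvee_{\forall yB\in\Delta}\exists\bar z\,\bigl([A_v=\forall y\,B(\bar z,y)]\land\forall y[A_v<B(\bar z,y)]\bigr).
\end{align*}
An empty disjunction is $R$. Let $p^{\Delta,R}$ be the translation of the sentence saying that the pattern $p$ is realized.

\begin{defn}
The \emph{omission axioms} for $p$ are the universal closures of the formulas $p^{\Delta,R}\to R$. For a set $\Omega$ of patterns, $\HH_\Omega$ is $\HH$ with the omission axioms for all $p\in\Omega$.
\end{defn}

Suppose $R$ has the value $c<1$ under a safe countable $\I$ and some assignment. Let $M_c(\I,\Delta)$ be defined like $M(\I,\Delta)$, but from the truncated values $|B|$. By construction, $p^{\Delta,R}$ has the value $1$ iff $M_c(\I,\Delta)$ realizes $p$.

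\begin{thm}\label{complete}
Let $\K$ be replete and let $\Omega$ be a finite basis of the complement of $\Pat(\K)$. Then $\HH_\Omega$ is sound and complete for $\G^\omega_\K$.
\end{thm}

\begin{proof}
Soundness: If $\I$ is a countable interpretation in $V\in\K$ and $c<1$, the inclusion map shows $M_c(\I,\Delta)\emb V^-$. So $M_c(\I,\Delta)$ realizes no member of $\Omega$, and the omission axioms have the value $1$.

Completeness: Suppose $A$ is not derivable. By the strong completeness of $\HH$, there is a countable interpretation $\I$ in $[0,1]$ which gives $1$ to the omission axioms but not to $A$. Let $\Delta$ consist of $\bot$ and the subformulas of $A$, and put $M=M(\I,\Delta)$.

Suppose that $M$ realizes some $p\in\Omega$. Choose $c\in M$ above the last point used, or equal to it if that point is the maximum of $M$. Then $M_c(\I,\Delta)$ is $M\cap[0,c]$ with the same marks, except that $c\notin\rho$. So it realizes $p$ as well. But $c$ is the value of some formula $R$ at some elements of the domain. The corresponding omission axiom then has a value at most $c$, a contradiction.

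So $M$ omits $\Omega$, and $\Pat(M)\subseteq\Pat(\K)$ by Lemma~\ref{down}. By repleteness, $M\emb V^-$ for some $V\in\K$. Lemma~\ref{transfer} gives $A\notin\G^\omega_\K$.
\end{proof}

\begin{prop}\label{compact}
If $\K$ is replete, then $\models_\K$ is compact.
\end{prop}

\begin{proof}
Suppose that no finite subset of $\Gamma$ entails $A$, and let $\Omega$ be as above. Consider a two-sorted classical theory with a sort for a domain, a sort for a bounded chain $C$, and a function symbol for the value of each formula. It says that:
\begin{itemize}
\item the values are those of a safe interpretation in $C$;
\item the members of $\Gamma$ have the value $1$, and $A$ does not;
\item $C\setminus\{1\}$ is a marked order which omits $\Omega$, and in which the unattained suprema and infima given by formulas belong to $\lambda$ and $\rho$, respectively.
\end{itemize}
The theory is finitely satisfiable, so it has a countable model. This gives an interpretation $\I$ with $M(\I,\Delta)\emb C\setminus\{1\}$, where $\Delta$ is the set of all formulas. By repleteness, $C\setminus\{1\}\emb V^-$ for some $V\in\K$. Lemma~\ref{transfer} shows that $\Gamma$ does not entail $A$.
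\end{proof}

\begin{cor}\label{list}
(a) If $\K$ is replete, then $\G^\omega_\K\subseteq\G^\omega_{\K'}$ iff $\Pat(\K')\subseteq\Pat(\K)$.

(b) Every $\G_w$ is axiomatizable.

(c) If $\K$ is replete, then $\G^\omega_\K=\G_{w_1}\cap\dots\cap\G_{w_m}$ for some codes $w_i$. For a single chain we can take $m=1$.
\end{cor}

\begin{proof}
(a) If $\Pat(\K')\subseteq\Pat(\K)$, the calculus of Theorem~\ref{complete} is sound for $\K'$. For the converse, identify a pattern $p$ with the sentence saying that $O$ realizes it. By Lemma~\ref{translate}, $p^g$ fails in a chain $V$ under a countable interpretation iff $p\in\Pat(V^-)$.

(b) Use Proposition~\ref{Vw} and Theorem~\ref{complete}.

(c) By Theorem~\ref{catalog}, $\Pat(\K)=\Pat(w_1)\cup\dots\cup\Pat(w_m)$, and $m=1$ for a single chain because its patterns form an ideal. The class $\{V_{w_1},\dots,V_{w_m}\}$ is replete, since an ideal $\Pat(M)$ contained in the union is contained in one of its members. Now apply (a) in both directions.
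\end{proof}

\begin{ex}\label{examples}
The code consisting of $n-1$ letters $(\no,\no)$ gives the $n$-valued Gödel logic. For $\upsilon=\langle(*,*)\rangle$, the set $T(\upsilon)$ contains all types. The codes $(\no,\upsilon)$ and $(\no,\no)(\no,\upsilon)$ give the calculi in which no realizable pattern is omitted, and in which $0$ is only forbidden to be a limit. These are the two infinite-valued axiomatizable logics of \cite{BPZ07}. For the empty kind $\kappa_0$ we have $B_{\kappa_0}\cong\Up(\R)$, and $(\no,\kappa_0)$ gives Takano's logic of the frame $\R$.

Put $\kappa_{n+1}=\langle(\kappa_n,\kappa_n)\rangle$, $b_0=\bullet$ and $b_{n+1}=(\{b_n\},\{b_n\})$. By (B2) and induction, $b_n\in T(\kappa_m)$ iff $n\le m$. So the codes $(\no,\kappa_m)$ give infinitely many different infinite-valued axiomatizable logics.
\end{ex}

Different codes may give the same logic, but repetitions can be detected.

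\begin{prop}
It is decidable whether $\G_{w'}\subseteq\G_w$.
\end{prop}

\begin{proof}
Consider the finitely many kinds occurring hereditarily in $w$ and $w'$. Call a relation $\le$ on them a \emph{simulation} if, whenever $\kappa\le\kappa'$, for each sort $(\mu,\nu)$ of hole in $B_\kappa$ there is a sort $(\mu',\nu')$ of hole in $B_{\kappa'}$ with $\mu\le\mu'$ and $\nu\le\nu'$. By (B3), the relation $T(\kappa)\subseteq T(\kappa')$ is a simulation. It contains every simulation, by induction on types using (B1) and (B2). So it is the largest one, which is computable. By (B1) and (B3), we can then also decide the inclusions $[T(\mu),T(\nu)]\subseteq T(\kappa)$ and $[T(\mu),T(\nu)]\subseteq[T(\mu'),T(\nu')]$.

By Corollary~\ref{list} and Lemma~\ref{skeleton}, we must decide whether $V_{w'}^-$ realizes all $t_0\dots t_k$ with $t_i\in\tp(z_i)$. Divide $V_{w'}^-$ into cells: the points $z'_j$, and the nonempty parts of the $C'_j$ below and above them. A cell of the second sort realizes exactly the words over $T(\mu'_j)$ or $T(\nu'_j)$. Since each $\tp(z_i)$ is directed and there are finitely many cells, our condition holds iff there is a weakly increasing assignment of cells to $z_0,\dots,z_k$ such that $z_0$ goes to $z'_0$, no one-point cell is used twice, and each $\tp(z_i)$ is contained in the set of types realized in its cell. This is a finite check.
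\end{proof}

For long chains and uncountable domains the list is no longer complete.

\begin{prop}\label{shelah}
Let $\K$ be the class of Gödel chains in which every two-sided limit has countable cofinality on exactly one side. Then $\G_\K$ is axiomatizable, but is not an intersection of logics $\G_w$.
\end{prop}

\begin{proof}
By Shelah's completeness theorem \cite{Shelah,CZ}, validity is r.e.\ in classical logic with the quantifier ``this formula defines a linear order of cofinality $\omega$''. Given $A$, a single sentence of this logic can describe a domain, a bounded chain $C$, and a correct evaluation of the subformulas of $A$ in $C$, such that $A$ has a value $<1$ and the following holds: each value which is both an unattained supremum and an unattained infimum in the evaluation has countable cofinality on exactly one side.

If $A\notin\G_\K$, this sentence has a model. Conversely, given a model, form the Dedekind completion of $C$. Replace each two-sided limit, other than the values just mentioned, by two adjacent points. The result belongs to $\K$. Send a doubled value to its lower copy if it is an unattained supremum of the evaluation, and to its upper copy otherwise. This preserves the evaluation, so $A\notin\G_\K$. Hence $\G_\K$ is r.e.

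We have $\Cyc_1\in\G_\K$. If $\Cyc_1\in\G_w$, the short chain $V_w$ has no two-sided limit, so $\Two(L,U)\to R$ belongs to $\G_w$. But this formula fails in the chain $\omega+1+\omega_1^*$, which belongs to $\K$.
\end{proof}

\section{Nonaxiomatizability results}

When $\K$ is not replete, a sentence can force a natural number of a model of set theory to be standard without bounding it. The reason is that a nonstandard number would make Theorem~\ref{embed} applicable.

\begin{thm}\label{hard}
If $\K$ is not replete, then $\G^\omega_\K$ is $\Pi^0_2$-hard and $\models_\K$ is not compact.
\end{thm}

\begin{proof}
Let $M$ be a countable rooted marked order such that $\Pat(M)\subseteq\Pat(\K)$, but $M\emb V^-$ for no $V\in\K$. By Proposition~\ref{wqo}, some program $e$ decides $\Pat(M)$.

Let $\mathrm{ZF}^*$ be a finite set of axioms of set theory without the power set axiom. Choose it large enough to prove the basic facts about natural numbers and computations, Tarski's truth conditions for set structures, and the single instance of induction used in Claim~2. Use the signature $\in,O,<,\lambda,\rho$ with two constants $N$ and $n$. Let $\theta$ be the conjunction of $\mathrm{ZF}^*$ and the following statements:
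\begin{itemize}
\item $N$ is a rooted marked order, whose universe and relations are $O,<,\lambda,\rho$;
\item $n\in\omega$, and $N$ realizes every pattern with Gödel number below $n$ which $e$ accepts.
\end{itemize}

\emph{Claim 1. For each $k\in\omega$ there are $V\in\K$, $c<1$ in $V$, and a transitive model of $\theta$ with $n=k$ and $N=[0,c]$.}

Since $\Pat(M)$ is directed, its members with Gödel number below $k$ are realized together in some $V^-$ with $V\in\K$, and hence in some $[0,c]$. Take the sets of hereditary cardinality less than a sufficiently large regular cardinal.

\emph{Claim 2. If $\A$ is a countable model of $\theta$ and $O^\A\emb V^-$ for some $V\in\K$, then $n^\A$ is standard.}

Suppose not. The model is correct about halting computations on standard inputs, and about the satisfaction of standard formulas in $N$. So $\Pat(M)\subseteq\Pat(O^\A)$. Moreover $O^\A$ is recursively saturated, by the familiar overspill argument \cite{BS}. Indeed, let a total program $i$ enumerate a finitely satisfiable set of formulas with parameters $\bar a$. The statement ``the first $k$ outputs of $i$ exist and have a common solution in $N$ with parameters $\bar a$'' holds in $\A$ for all standard $k$. By induction in $\A$ it holds for some nonstandard $k$, and the resulting solution satisfies the whole set. Now Theorem~\ref{embed} gives $M\emb O^\A\emb V^-$, contrary to the choice of $M$.

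Let $S=\{j:\forall k\exists m\,Q(j,k,m)\}$ be $\Pi^0_2$-complete, with $Q$ primitive recursive. Put
\[
\theta_j\equiv\theta\land\forall m\in\omega\ \neg Q(j,n,m).
\]
If $j\notin S$, Claim~1 and Lemma~\ref{translate}(b) give a countable refutation of $\theta_j^g$ in a member of $\K$. Conversely, such a refutation represents a model of $\theta_j$ to which Claim~2 applies, by Lemma~\ref{translate}(a). Its $n$ is a standard number $k$, and $Q(j,k,m)$ fails for all $m$. So $j\notin S$. Thus $j\in S$ iff $\theta_j^g\in\G^\omega_\K$.

Finally, let $\Gamma$ consist of $\Link$, $\theta^\sim$, and the translations of the sentences ``$n$ exceeds $k$'' for $k\in\omega$. By Claim~2 and Lemma~\ref{translate}(a), $\Gamma\models_\K R$. By Claim~1 and Lemma~\ref{translate}(b), no finite subset of $\Gamma$ entails $R$.
\end{proof}

Putting the results together gives the classification.

\begin{thm}\label{main}
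For a nonempty class $\K$ of Gödel chains, the following are equivalent:
\begin{enumerate}
\item $\G^\omega_\K$ is axiomatizable.
\item $\G^\omega_\K$ is not $\Pi^0_2$-hard.
\item $\models_\K$ is compact.
\item $\K$ is replete.
\item $\G^\omega_\K$ is axiomatized by $\HH_\Omega$ for a finite set $\Omega$ of patterns.
\item $\G^\omega_\K=\G_{w_1}\cap\dots\cap\G_{w_m}$ for some codes $w_1,\dots,w_m$.
\end{enumerate}
If $\K$ is a single chain, we can take $m=1$. If all members of $\K$ are short, the same holds for $\G_\K$. In particular, the axiomatizable constant-domain logics of short linear Kripke frames are exactly the logics $\G_w$, and each of them is the logic of a subset of $\R$.
\end{thm}

\begin{proof}
Condition (4) implies (3), (5) and (6) by Proposition~\ref{compact}, Theorem~\ref{complete} and Corollary~\ref{list}. Each of (5) and (6) implies (1), and (1) implies (2). Each of (2) and (3) implies (4) by Theorem~\ref{hard}. The last statements follow from $\G_\K=\G^\omega_\K$ for short chains and from $V_w\cong\Up(F_w)$.
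\end{proof}

\section{Conclusion}

In \cite{BPZ03} it was observed that axiomatizability of the prenex fragment coincides with compactness of the propositional logic. Theorem~\ref{main} shows that, over countable domains, axiomatizability and compactness coincide for the full first-order logic of any class of complete chains. It also explains why only two infinite-valued logics appear in \cite{BPZ07}. A closed set of reals with a dense suborder contains a Cantor set and so realizes every type. Hence none of the kinds between $\kappa_0$ and $\upsilon$ can be seen there.

We have not classified the axiomatizable logics of long chains over uncountable domains. Theorem~\ref{continuum} and Proposition~\ref{shelah} show that such a classification would have to take the cofinalities of limit points into account. We also leave open the corresponding problem for frames with expanding domains, and the question of which $\G_w$ are finitely axiomatizable. Although only finitely many patterns are omitted, our axioms for each pattern quantify over tuples of arbitrary length.

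\end{document}
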